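# The Brascamp–Lieb inequality with power weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the Brascamp–Lieb inequality to hold with a weight $\prod_l|L_lx-c_l|^{-a_l}$. The linear maps are arbitrary, the powers have arbitrary signs, and all exponents $1\le p_j\le\infty$ are allowed. This solves a problem of Brown and Ott. We also show that the truncated inequality, on Euclidean space or on a lattice, has best constant comparable to $R^\gamma(\log R)^\kappa$, and we determine $\gamma$ and $\kappa$.

## 1. Introduction

Let $H,H_j,K_l$ be finite-dimensional Euclidean spaces. Let $B_j:H\to H_j$ $(1\le j\le m)$ be surjective linear maps and $L_l:H\to K_l$ $(1\le l\le N)$ nonzero linear maps. Let $a_l\in\mathbb R$, $p_j\in[1,\infty]$ and $\theta_j=1/p_j$. We ask when
$$
\int_H\prod_j f_j(B_jx)\prod_l|L_lx|^{-a_l}\,dx\le C\prod_j\|f_j\|_{p_j}\tag{1}
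$$
holds for all nonnegative $f_j$.

### Previous results

Without weights, the question was settled by Barthe [1] for maps of rank one, and by Bennett, Carbery, Christ and Tao [2] in general. Maldague [11] found the growth rate of the truncated unweighted constant, which is a pure power.

With weights, the known results concern special configurations.

* The Stein–Weiss inequality [13] is the basic example. Wang [14] extended it to product spaces.
* The weighted Young inequality was studied by Kerman [10], and in the full range of exponents by Guo, Fan, Wu and Zhao [8].
* Forms $\int\prod_i f_i(x_i)\prod_i|x_i|^{-\alpha_{ii}}\prod_{i<j}|x_i-x_j|^{-\alpha_{ij}}dx$ were studied in [12] (with $\alpha_{ii}=0$) and in [15]. The recent preprint [16] announces a characterization of these multilinear Stein–Weiss inequalities. We do not use it, and we claim no priority for the boundedness criterion in that case.
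* Brown, Lee and Ott [4] and Brown and Ott [5] treated the forms (3) below, for vectors in general position. They found the set of admissible exponents up to its boundary.

Brown and Ott [5, §1] pose the problem of characterizing the admissible exponents without general position. They also leave boundary cases open.

### New results

For subspaces $V\subset W\subset H$, put
$$
g(V)=\dim V-\sum_j\theta_j\dim B_jV,\qquad
\alpha(W)=\sum_{l:\,L_lW\ne0}a_l,\qquad
e(V,W)=g(V)-\alpha(W).
$$
For $V\subset V'$, put
$$
\tau(V,V')=\sum_{j:\,B_jV\ne B_jV'}\theta_j .
$$

**Theorem 1.** *Inequality (1) holds if and only if the following three conditions hold.*

1. $e(H,H)=0$.
2. $e(V,W)\le0$ *for all* $V\subset W$.
3. *If* $V\subset W$, $V\subsetneq V'$ *and* $e(V,W)=e(V',W+V')=0$, *then* $\tau(V,V')\ge1$.

We deduce this from a quantitative theorem. Let
$$
\gamma=\max_{V\subset W}e(V,W)\ge0,
$$
and call a pair $(V,W)$ *critical* if it attains this maximum.

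A *jump* is a triple $(V,W,V')$ such that $V\subsetneq V'$ and both $(V,W)$ and $(V',W+V')$ are critical. Its *defect* is $(1-\tau(V,V'))_+$. A *chain* is a sequence of jumps $(V_i,W_i,V_i')$ with $V_i'\subset V_{i+1}$ and $W_i\subset W_{i+1}$. Let $\kappa$ be the largest total defect of a chain. The empty chain has total defect $0$.

Write $\langle y\rangle=(1+|y|^2)^{1/2}$, and set
$$
f^\sharp(y)=\sup_{|u|<1}f(y+u),\qquad \|f\|_{(p)}=\|f^\sharp\|_p .
$$
This norm is comparable to the $\ell^p$ norm of the suprema of $f$ on unit lattice cubes. Let $\mathcal C(R)$ be the best constant in
$$
\int_{|x|\le R}\prod_jf_j(B_jx)\prod_l\langle L_lx\rangle^{-a_l}\,dx\le \mathcal C(R)\prod_j\|f_j\|_{(p_j)} .\tag{2}
$$

**Theorem 2.** *For $R\ge2$,*
$$
\mathcal C(R)\approx R^\gamma(\log R)^\kappa .
$$
*If the $B_j$ are integer matrices, the same holds with the integral replaced by the sum over lattice points and the norms by $\ell^{p_j}$ norms. In particular, the untruncated lattice inequality holds if and only if $\gamma=\kappa=0$.*

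Next let $c_l\in K_l$, and let $S(x)=\{l:L_lx=c_l\}$. Write $e_S,\gamma_S,\kappa_S$ for the quantities obtained by keeping only the indices $l\in S$.

**Theorem 3.** *Inequality (1) holds with the weight $\prod_l|L_lx-c_l|^{-a_l}$ if and only if*

* *(a)* $\gamma=\kappa=0$, *and*
* *(b)* $\gamma_S=e_S(H,H)$ *and* $\kappa_S=0$ *whenever* $S=S(x)$ *for some* $x\in H$.

The vector $c_l$ need not lie in the range of $L_l$, so factors $\langle Lx\rangle^{-a}$ are included.

For the Brown–Ott problem, the criterion is a finite list of conditions. Let $v_1,\dots,v_m$ be nonzero vectors spanning $\mathbb R^d$. For $x\in(\mathbb R^n)^d$, write $v\cdot x=\sum_iv^ix^i\in\mathbb R^n$. A set $S\subset[m]=\{1,\dots,m\}$ is a *flat* if it contains every $j$ with $v_j\in\operatorname{span}\{v_i:i\in S\}$. The dimension of this span is $\operatorname{rk}S$. Given $\lambda_j\in\mathbb R$, put $\theta(S)=\sum_{j\in S}\theta_j$ and $\mu(S)=\sum_{j\in S}\lambda_j/n$.

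**Corollary 4.** *The inequality*
$$
\int_{(\mathbb R^n)^d}\prod_jf_j(v_j\cdot x)\,dx\le C\prod_j\big\||\cdot|^{\lambda_j}f_j\big\|_{p_j}\tag{3}
$$
*holds if and only if the following three conditions hold.*

* *(i)* $\theta([m])+\mu([m])=d$.
* *(ii)* $\theta(S)+\mu(T)\le\operatorname{rk}S$ *for all flats* $T\subset S$.
* *(iii) If $S'\subsetneq S$ are flats and equality holds in (ii) for both $(S,T)$ and $(S',T\cap S')$, then $\theta(S\setminus S')\ge1$.*

Section 7 shows that the conditions of [5] are not sufficient without general position, even away from the boundary.

### Method

We follow the idea of [8]: treat a discrete inequality as the primary object, classify its borderline cases, and use it to understand the continuous inequality. Here (2) plays the role of the discrete inequality.

We combine this with factorization through critical subspaces [2, 6], a sector decomposition in the style of Hepp [9], and the perturbation of exponents used for Lorentz-space estimates in [3, 7].

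The main new step is a dichotomy in Section 4. At each stage of the factorization, either one dyadic scale is fixed on the fibre and the sum over scales converges geometrically, or the stage is a jump.

## 2. Preliminaries

Implicit constants depend only on the maps and exponents, and on the $c_l$ in Theorem 3. Functions are nonnegative and Borel. We write $D(x,t)$ for a ball. Quotient spaces are identified with orthogonal complements, and the zero space has measure one.

A function with $p_j=\infty$ may be replaced by the constant $1$, and its index contributes to neither $g$ nor $\tau$. In proving Theorems 1–3 we therefore assume that all $p_j$ are finite.

We use three results from [2, Theorems 2.1, 2.2 and 2.5]. The second is stated after a translation and a dilation.

* **(G)** If $g(V)\le g(H)=0$ for all $V$, then $\int_H\prod f_j\circ B_j\lesssim\prod\|f_j\|_{p_j}$.
* **(L)** If $g(V)\le g(H)$ for all $V$, then $\int_{D(z,t)}\prod f_j\circ B_j\lesssim t^{g(H)}\prod\|f_j\|_{p_j}$.
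* **(D)** If $g(V)\le0$ for all $V$, then $\int_H\prod f_j\circ B_j\lesssim\prod\|f_j\|_{(p_j)}$.

**Quotients.** For $V\subset V'$, the maps $B_j$ induce surjections $V'/V\to B_jV'/B_jV$. The function $g$ for these maps is
$$
Y/V\longmapsto g(Y)-g(V).\tag{4}
$$
Define $f_j^V(y)=\|f_j\|_{L^{p_j}(y+B_jV)}$, a function on $H_j/B_jV$. Fubini's theorem gives
$$
\|f_j^V(y+\cdot)\|_{L^{p_j}(B_jV'/B_jV)}=f_j^{V'}(y),\qquad \|f_j^V\|_{(p_j)}\le\|f_j\|_{(p_j)}.\tag{5}
$$

**Maximizers.** Let $\bar g(W)=\max_{V\subset W}g(V)$, and call $V\subset W$ a *maximizer in $W$* if $g(V)=\bar g(W)$. Since $B_j(U\cap V)\subset B_jU\cap B_jV$,
$$
g(U+V)+g(U\cap V)\ge g(U)+g(V).\tag{6}
$$
The maximizers in $W$ are therefore closed under sums and intersections. Let $U(W)$ be the largest one.

If $W\subset W'$, then $g(U(W)\cap U(W'))\le g(U(W))$. By (6), $U(W)+U(W')$ is a maximizer in $W'$. Hence
$$
U(W)\subset U(W').\tag{7}
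$$

The next estimate is due to Maldague [11]. We include a short proof.

**Lemma 5.** *For $t\ge1$,* $\int_{D(z,t)}\prod f_j\circ B_j\lesssim t^{\bar g(H)}\prod\|f_j\|_{(p_j)}$.

*Proof.* Let $U=U(H)$. By (L), the integral over $D(z,t)\cap(y+U)$ is $\lesssim t^{g(U)}\prod f_j^U(B_jy)$. By (4), (D) applies on $H/U$. Integrate in $y$ and use (5). ∎

## 3. Estimates on boxes

In this section the ambient space is called $E$. Fix subspaces $E_0\subset E_1\subset\dots\subset E_s=E$, where $s\ge1$. Repetitions are allowed, and $E_0$ may be nonzero. For $t_1\ge\dots\ge t_s>0$, let
$$
Q(t)=\{x\in E:\operatorname{dist}(x,E_{i-1})\le t_i\text{ for }1\le i\le s\}.
$$

**Lemma 6.** *If $\bar g(E_0)=0$ and $\bar g(E)=g(E)$, then for every $z\in E$,*
$$
\int_{z+Q(t)}\prod_jf_j\circ B_j\lesssim\prod_{i=1}^st_i^{\bar g(E_i)-\bar g(E_{i-1})}\prod_j\|f_j\|_{p_j}.
$$

*Proof.* By translating the $f_j$, assume $z=0$. Put $F=1_{Q(t)}\prod f_j\circ B_j$. Choose any $t_0\ge t_1$, and define
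$$
M_s=t_s^{g(E)},\qquad M_i=M_{i+1}(t_i/t_{i+1})^{\bar g(E_i)}\quad(0\le i<s).
$$
We show by downward induction that, for all functions $f_j$ and all balls $D$ of radius $t_i$,
$$
\int_DF\lesssim M_i\prod_j\|f_j\|_{p_j}.\tag{8}
$$
For $i=s$ this is (L).

Assume (8) for $i+1$, and write $\rho=t_{i+1}$. Let $G_j(y)=\|f_j\|_{L^{p_j}(D(y,C\rho))}$, with $C$ large. Covering $D(u,2\rho)$ by boundedly many balls of radius $\rho$ and localizing the $f_j$, we get
$$
\int_{D(u,2\rho)}F\lesssim M_{i+1}\prod_jG_j(B_ju).
$$
Every point of $Q(t)$ lies within $\rho$ of $E_i$. So, for $D$ of radius $t_i$,
$$
\int_DF\lesssim\rho^{-\dim E_i}\int_{E_i\cap3D}\Big(\int_{D(u,2\rho)}F\Big)du
\lesssim M_{i+1}\int_{E_i\cap\rho^{-1}(3D)}\prod_jG_j(\rho B_ju)\,du .
$$
Here $3D$ is the concentric ball of radius $3t_i$.

By Fubini's theorem, the function $G_j(\rho\,\cdot)$ on $B_jE_i$ satisfies $\|G_j(\rho\,\cdot)\|_{(p_j)}\lesssim\|f_j\|_{p_j}$. Lemma 5 on $E_i$ now gives (8) for $i$.

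Finally, $M_0$ is the product in the statement and does not depend on $t_0$. Let $t_0\to\infty$. ∎

Let $b_0=0,b_1,\dots,b_s=g(E)$ be real numbers. For integers $k_1\ge\dots\ge k_s$, put
$$
I_k(f)=2^{-\sum_ik_i(b_i-b_{i-1})}\sup_{z\in E}\int_{z+Q(2^{k_1},\dots,2^{k_s})}\prod_jf_j\circ B_j .
$$

**Lemma 7.** *Suppose that $g(V)<b_i$ for all $0\le i\le s$ and $V\subset E_i$, except when $(V,i)$ is $(0,0)$ or $(E,s)$.*

* *(a) The sum of $I_k(f)$ over all $k$ with one prescribed coordinate is $\lesssim\prod\|f_j\|_{p_j}$.*
* *(b) The sum over all $k$ with $k_s$ in a given set of $M$ integers is $\lesssim M^{(1-\tau(0,E))_+}\prod\|f_j\|_{p_j}$.*

*Proof.* Let $n_j=\dim B_jE$. Functions with $n_j=0$ are constants, so we discard them. Then $\tau(0,E)=\sum\theta_j$.

Each remaining $\theta_j$ lies in $(0,1)$. Indeed, $\theta_j=1$ would give $g(\ker B_j)\ge g(E)=b_s$, contrary to the hypothesis.

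Since $g$ takes finitely many values, the assumed strict inequalities hold with a common margin $2\eta>0$. For signs $\sigma_j=\pm1$, let $\theta_j^\sigma=\theta_j+\varepsilon\sigma_j$, with associated function $g^\sigma$. For a small fixed $\varepsilon>0$, all $\theta_j^\sigma$ lie in $(0,1)$, and
$$
\bar g^\sigma(E_0)=0,\qquad \bar g^\sigma(E_i)\le b_i-\eta\ \ (0<i<s),\qquad \bar g^\sigma(E)=g^\sigma(E)=b_s-\varepsilon\sum_j\sigma_jn_j .
$$
Lemma 6 and summation by parts give
$$
I_k(f)\lesssim2^{-\eta(k_1-k_s)}\prod_j2^{-\varepsilon\sigma_jn_jk_s}\|f_j\|_{1/\theta_j^\sigma}.\tag{9}
$$

Let $f_j^*$ be the decreasing rearrangement of $f_j\in L^{p_j}$. For $\nu\in\mathbb Z$, set
$$
f_{j,\nu}=f_j\,1_{\{f_j^*(2^{\nu+1})<f_j\le f_j^*(2^\nu)\}},\qquad d_{j,\nu}=2^{\nu\theta_j}f_j^*(2^\nu).
$$
Then $f_j=\sum_\nu f_{j,\nu}$ almost everywhere, and
$$
\|f_{j,\nu}\|_{1/\theta^\sigma_j}\lesssim2^{\varepsilon\sigma_j\nu}d_{j,\nu},\qquad \|(d_{j,\nu})_\nu\|_{\ell^{p_j}}\lesssim\|f_j\|_{p_j}.
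$$
Apply (9) to each tuple $(f_{j,\nu_j})_j$, choosing the signs so that $\sigma_j(\nu_j-n_jk_s)\le0$. Summing over the tuples gives
$$
I_k(f)\lesssim2^{-\eta(k_1-k_s)}\prod_jC_j(k_s),\qquad C_j(h)=\sum_\nu2^{-\varepsilon|\nu-n_jh|}d_{j,\nu}.
$$
Since $n_j\ge1$, Young's inequality on $\mathbb Z$ gives $\|C_j\|_{\ell^{p_j}}\lesssim\|f_j\|_{p_j}$.

If one coordinate of $k$ is prescribed, the sum of $2^{-\eta(k_1-k_s)}$ over the others is bounded. This proves (a). For (b), sum first with $k_s$ fixed, and then apply Hölder's inequality in $k_s$. ∎

## 4. The upper bound for $\mathcal C(R)$

By monotone convergence, we may assume that the $f_j$ are bounded and have bounded support.

### Step 1: sectors

For every set $S$ of indices,
$$
\operatorname{dist}\Big(x,\bigcap_{l\in S}\ker L_l\Big)\approx\max_{l\in S}|L_lx|,\tag{10}
$$
because both sides are seminorms with the same kernel. An empty intersection is $H$, and an empty maximum is $0$.

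Fix a large constant $A$. Given $x$, list the numbers $\langle L_lx\rangle$ in nonincreasing order and append the number $1$. Cut the list between any two neighbours whose ratio exceeds $A$. This partitions the indices into blocks, which we label $P_2,\dots,P_r$, with $r\ge2$. The last block $P_r$ goes with the appended $1$, and it is the only block that may be empty.

Define
$$
W_0=0,\qquad W_i=\bigcap_{l\in P_{i+1}\cup\dots\cup P_r}\ker L_l\quad(1\le i\le r).
$$
These subspaces increase, and $W_r=H$. For $1\le i<r$ we have
$$
L_lW_i\ne0\iff l\in P_2\cup\dots\cup P_i .\tag{11}
$$
The forward implication follows from the definition. Conversely, if $L_lW_i=0$, then (10) bounds $\langle L_lx\rangle$ by a constant times the first entry of the list belonging to block $P_{i+1}$. This constant does not depend on $A$. For large $A$, the index $l$ therefore cannot lie in an earlier block.

Only finitely many partitions occur. It suffices to estimate the integral over the set of points $|x|\le R$ that produce one fixed partition. Put
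$$
\rho_1=R,\qquad\rho_i(x)=\operatorname{dist}(x,W_{i-1})\ \ (1<i<r),\qquad\rho_r=1 .
$$
By (10), if $A$ and then $C$ are large, this set lies in each of
$$
\Sigma_1=\{|x|\le R\},\qquad \Sigma_r=\{\operatorname{dist}(x,W_{r-1})\le C\},
$$
$$
\Sigma_i=\{1\le\rho_i\le R,\ \ C^{-1}\rho_i\le|L_lx|\le C\rho_i\text{ for all }l\in P_i\}\qquad(1<i<r).
$$
Define
$$
\beta_0=0,\qquad\beta_i=\gamma+\alpha(W_i)\ \ (0<i<r),\qquad\beta_r=\bar g(H),\qquad u_i=\rho_i^{\beta_{i-1}-\beta_i}1_{\Sigma_i}.
$$
The function $u_i$ is invariant under translations by $W_{i-1}$.

By (11), $\beta_1=\gamma$, and $\beta_i-\beta_{i-1}=\sum_{l\in P_i}a_l$ for $1<i<r$. So the weight in (2) is $\lesssim R^\gamma u_1\cdots u_r$ on our set. It remains to prove
$$
\int_Hu_1\cdots u_r\prod_jf_j\circ B_j\lesssim(\log R)^\kappa\prod_j\|f_j\|_{(p_j)}.\tag{12}
$$

### Step 2: integration along fibres

The definition of $\gamma$ gives $\bar g(W_i)\le\beta_i$ for every $i$. Call $i$ *tight* if equality holds. Both $0$ and $r$ are tight. Let $U_i=U(W_i)$. By (7), these subspaces increase.

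We prove by induction over the tight indices that, for all $z\in H$,
$$
\int_{z+U_i}u_1\cdots u_i\prod_jf_j\circ B_j\lesssim(\log R)^{\kappa_i}\prod_jf_j^{U_i}(B_jz).\tag{13}
$$
The numbers $\kappa_i$ are defined in Step 3. For $i=0$, (13) is an identity with $\kappa_0=0$.

Let $i<i'$ be consecutive tight indices, and assume (13) for $i$. Put $V=U_i$. Let $V'$ be the smallest maximizer in $W_{i'}$ that contains $V$. It exists by (6) and (7).

The function $u_{i+1}\cdots u_{i'}$ is invariant under $V$. Hence
$$
\int_{z+V'}u_1\cdots u_{i'}\prod_jf_j\circ B_j\lesssim(\log R)^{\kappa_i}J(z),
$$
where
$$
J(z)=\int_{V'/V}(u_{i+1}\cdots u_{i'})(z+y)\prod_jf_j^V(B_jz+B_jy)\,dy .
$$
We apply Lemma 7 to the quotient maps, with
$$
E=V'/V,\qquad s=i'-i,\qquad E_h=(V'\cap W_{i+h})/V,\qquad b_h=\beta_{i+h}-\beta_i .
$$
We have $g(V)=\beta_i$ and $g(V')=\beta_{i'}$. By (4), the hypothesis of Lemma 7 asks for $g(Y)<\beta_{i+h}$ when $V\subset Y\subset V'\cap W_{i+h}$, apart from the two exceptions. This holds

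* for $h=0$, because $V$ is the largest maximizer in $W_i$;
* for $0<h<s$, because $i+h$ is not tight;
* for $h=s$, by the minimality of $V'$.

On the support of $u_{i+1}\cdots u_{i'}$ we have
$$
R\ge\rho_{i+1}\ge\dots\ge\rho_{i'}\ge1,\qquad \operatorname{dist}(x,W_{i+h-1})\lesssim\rho_{i+h}\quad(1\le h\le s).
$$
Split $J(z)$ into pieces on which $2^{k_h-1}<\rho_{i+h}\le2^{k_h}$ for $1\le h\le s$. Then $1+\log_2R\ge k_1\ge\dots\ge k_s\ge0$.

The difference of two points of one piece lies in $V'$, and it lies within $O(2^{k_h})$ of $W_{i+h-1}$. On $V'$, the distances to $W_{i+h-1}$ and to $V'\cap W_{i+h-1}$ are comparable. So the piece lies in a translate of $Q(2^{k_1+c},\dots,2^{k_s+c})$, for a fixed integer $c$.

Its contribution to $J(z)$ is therefore $\lesssim I_{k+(c,\dots,c)}$, evaluated at the functions $f_j^V(B_jz+\cdot)$. By (5), the norms of these functions are $f_j^{V'}(B_jz)$.

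### Step 3: the dichotomy

*Case 1: $i=0$, or $i'=r$, or $L_lV'=0$ for some $l\in P_{i+1}\cup\dots\cup P_{i'}$.*

If $i=0$, then $k_1$ is fixed, since $\rho_1=R$. If $i'=r$, then $k_s=0$. In the remaining situation, let $l\in P_{i+h}$ satisfy $L_lV'=0$. Then $L_l$ is constant on $z+V'$, so the definition of $\Sigma_{i+h}$ forces $2^{k_h}\approx|L_lz|$.

In each situation, for fixed $z$, one coordinate of $k$ takes only $O(1)$ values. Lemma 7(a) gives
$$
J(z)\lesssim\prod_jf_j^{V'}(B_jz).
$$
Set $\kappa_{i'}=\kappa_i$.

*Case 2: otherwise.*

Now $0<i<i'<r$, so $(V,W_i)$ and $(V',W_{i'})$ are critical. Any $l$ in the nonempty block $P_{i'}$ satisfies $L_lV=0\ne L_lV'$. Thus $V\ne V'$.

By (11) and the failure of Case 1, $L_l(W_i+V')\ne0$ exactly when $l\in P_2\cup\dots\cup P_{i'}$. Hence $\alpha(W_i+V')=\alpha(W_{i'})$, and $(V,W_i,V')$ is a jump. Lemma 7(b) gives
$$
J(z)\lesssim(\log R)^{(1-\tau(V,V'))_+}\prod_jf_j^{V'}(B_jz).
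$$
Set $\kappa_{i'}=\kappa_i+(1-\tau(V,V'))_+$.

In both cases we have proved, for all $z$,
$$
\int_{z+V'}u_1\cdots u_{i'}\prod_jf_j\circ B_j\lesssim(\log R)^{\kappa_{i'}}\prod_jf_j^{V'}(B_jz).
$$
Both $V'$ and $U_{i'}$ are maximizers in $W_{i'}$. By (4), (G) applies on $U_{i'}/V'$. Integrating over this quotient and using (5) gives (13) for $i'$.

The jumps produced in Case 2 form a chain, because $V'\subset U_{i'}$ and the $U_i$ and $W_i$ increase. So $\kappa_r\le\kappa$.

Finally, (D) applies on $H/U_r$. Integrating (13) for $i=r$ over this quotient and using (5) proves (12). ∎

## 5. The lower bound for $\mathcal C(R)$

We prove a slightly stronger statement.

**Proposition 8.** *Fix $\Lambda\ge1$. For all large $R$ there are nonzero functions $f_j$ such that*
$$
\int_{\{|x|\le R,\ |L_lx|\ge\Lambda\ \forall l\}}\prod_jf_j(B_jx)\prod_l|L_lx|^{-a_l}dx\gtrsim_\Lambda R^\gamma(\log R)^\kappa\prod_j\|f_j\|_{(p_j)} .
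$$

*Proof.* Suppose first that $\kappa>0$. Take a chain $(V_i,W_i,V_i')_{i=1}^q$ of total defect $\kappa$. Deleting jumps if necessary, assume that every defect is positive. Put $s=2q+1$ and
$$
(X_{2i-1},Y_{2i-1})=(V_i,W_i),\qquad(X_{2i},Y_{2i})=(V_i',W_i+V_i'),
$$
$$
(X_0,Y_0)=(0,0),\qquad(X_s,Y_s)=(H,H).
$$
Both sequences of subspaces increase.

**The test sets.** Choose $w_h\in Y_h$ such that $L_lw_h\ne0$ whenever $L_lY_{h-1}=0\ne L_lY_h$. This is possible because a real vector space is not a finite union of proper subspaces. Since $Y_{2i}=Y_{2i-1}+X_{2i}$, we can moreover take
$$
w_{2i}\in X_{2i}\setminus X_{2i-1}.
$$
Fix a small $\varepsilon>0$, then a large $A$, then a large $t_*$. For $\nu\in\{1,\dots,M\}^q$, define
$$
t_{2i-1}=t_*A^{(q+1-i)(M+1)}\ \ (1\le i\le q+1),\qquad t_{2i}=A^{\nu_i}t_{2i+1}\ \ (1\le i\le q).
$$
Then $t_h\ge At_{h+1}$ and $t_s=t_*$. Only the even-numbered scales depend on $\nu$. With $D_h$ the closed unit ball of $X_h$, let
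$$
\Omega_\nu=\sum_{h=1}^st_h(w_h+\varepsilon D_h).
$$
Choose $M$ so that $t_1\approx R$ and every $\Omega_\nu$ lies in $\{|x|\le R\}$. Then $M\approx\log R$.

If $h$ is the first index with $L_lY_h\ne0$, then $L_l$ annihilates the earlier summands, and the $h$-th summand dominates the later ones. So $|L_lx|\approx t_h$ on $\Omega_\nu$, and $|L_lx|\ge\Lambda$ if $t_*$ is large. Also,
$$
|\Omega_\nu|\approx\prod_ht_h^{\dim X_h-\dim X_{h-1}},\qquad|B_j\Omega_\nu|\approx\prod_ht_h^{\dim B_jX_h-\dim B_jX_{h-1}}.
$$
Since $e(X_h,Y_h)=\gamma$ for $0<h<s$, we obtain
$$
\prod_j|B_j\Omega_\nu|^{-\theta_j}\int_{\Omega_\nu}\prod_l|L_lx|^{-a_l}dx
\approx\prod_ht_h^{e(X_h,Y_h)-e(X_{h-1},Y_{h-1})}\approx R^\gamma.\tag{14}
$$

The sets $\Omega_\nu$ are disjoint. To see this, let $i$ be the first index at which $\nu$ and $\nu'$ differ, say with $\nu_i>\nu_i'$. For $x\in\Omega_\nu$ and $x'\in\Omega_{\nu'}$,
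$$
x-x'\equiv t_{2i}\big(w_{2i}+O(\varepsilon+A^{-1})\big)\pmod{X_{2i-1}},
$$
where $t_{2i}$ is the scale belonging to $\nu$. This is nonzero because $w_{2i}\notin X_{2i-1}$.

**The test functions.** Let $\mathcal I_j=\{i:B_jV_i\ne B_jV_i'\}$. Let $G_{j,\nu}$ be the union of the sets $B_j\Omega_{\nu'}$ over all $\nu'$ that agree with $\nu$ on $\mathcal I_j$. For each $j$ there are at most $M^{|\mathcal I_j|}$ such unions.

If $i\notin \mathcal I_j$, then for every value of $\nu'_i$, the map $B_j$ sends the $2i$-th summand into $Ct_{2i-1}B_jD_{2i-1}$. So $G_{j,\nu}$, and also its unit neighbourhood, lies in a translate of $C'\sum_ht_hB_jD_h$. Both sets therefore have measure $\approx|B_j\Omega_\nu|$.

Set
$$
f_j=\max_\nu|G_{j,\nu}|^{-\theta_j}1_{G_{j,\nu}}.
$$
Then $\|f_j\|_{(p_j)}\lesssim M^{\theta_j|\mathcal I_j|}$. By (14) and disjointness, the integral in the proposition is $\gtrsim M^qR^\gamma$. The result follows, since
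$$
q-\sum_j\theta_j|\mathcal I_j|=\sum_{i=1}^q\big(1-\tau(V_i,V_i')\big)=\kappa .
$$

If $\kappa=0$, use a single set $\Omega$. Take $s=2$, any critical pair $(X_1,Y_1)$, $(X_2,Y_2)=(H,H)$, $t_1\approx R$ and $t_2=t_*$. Then (14) holds as before, and we take $f_j=1_{B_j\Omega}$. ∎

On the region in Proposition 8 we have $|L_lx|\approx\langle L_lx\rangle$. Together with Section 4, this proves $\mathcal C(R)\approx R^\gamma(\log R)^\kappa$ for large $R$. For bounded $R\ge2$, both sides are comparable to $1$.

**The lattice case.** The weight in (2) changes by a bounded factor under bounded translations. Given sequences $f_j$, apply (2) to the functions
$$
y\mapsto\max_{\xi\text{ integral},\,|\xi-y|\le C}f_j(\xi).
$$
This bounds the lattice constant by $O(\mathcal C(R+C))$. Conversely, given functions $f_j$, apply the lattice inequality to the sequences $\xi\mapsto\sup_{|y-\xi|\le C}f_j(y)$. This bounds $\mathcal C(R)$ by a multiple of the lattice constant at radius $R+C$. Theorem 2 is proved. ∎

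## 6. Proofs of Theorems 1 and 3

**Lemma 9.** *Inequality (1), with the integral restricted to a fixed ball centred at the origin, holds if and only if $\gamma=e(H,H)$ and $\kappa=0$.*

*Proof.* Let $K(t)\in(0,\infty]$ be the best constant for the ball of radius $t$. By dilation,
$$
K(t)=t^{e(H,H)}K(1).\tag{15}
$$
If $K(1)<\infty$, then Proposition 8 gives $R^\gamma(\log R)^\kappa\lesssim R^{e(H,H)}$. Since $\gamma\ge e(H,H)$, both conditions follow.

Conversely, assume the two conditions. Let the $f_j$ be continuous with compact support. Apply Theorem 2 to $f_j(\cdot/R)$ and rescale. The powers of $R$ cancel, leaving
$$
\int_{|x|\le1}\prod_jf_j(B_jx)\prod_l(R^{-2}+|L_lx|^2)^{-a_l/2}dx\lesssim\prod_j\Big\|\sup_{|u|<1/R}f_j(\cdot+u)\Big\|_{p_j}.
$$
Let $R\to\infty$ and use Fatou's lemma.

For general $f_j$, approximate in norm and almost everywhere, and use Fatou's lemma again. This is valid because preimages of null sets under the surjections $B_j$ are null. ∎

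**Proof of Theorem 1.** By (15), inequality (1) holds if and only if $e(H,H)=0$ and $K(1)<\infty$. By Lemma 9, this means $e(H,H)=\gamma=\kappa=0$. These are conditions 1–3. ∎

**Proof of Theorem 3.** Write
$$
w_S(x)=\prod_{l\in S}|L_lx-c_l|^{-a_l},\qquad \mathcal Z_S=\{x:L_lx=c_l\text{ for all }l\in S\},
$$
and let $w$ be the full weight.

*Necessity.* Near any point $x_0$, we have $w(x)\approx\prod_{l\in S(x_0)}|L_l(x-x_0)|^{-a_l}$. So Lemma 9 gives (b). On the region in Proposition 8, with $\Lambda$ large, we have $w(x)\approx\prod_l|L_lx|^{-a_l}$. This gives (a).

*Sufficiency.* Let $\mathcal S=\{S(x):x\in H\}$. We claim that, almost everywhere,
$$
w(x)\lesssim\prod_l\langle L_lx\rangle^{-a_l}\sum_{S\in\mathcal S}w_S(x)\,1_{\{\operatorname{dist}(x,\mathcal Z_S)\le1\}}.\tag{16}
$$
Fix a large $A$. Given $x$, there is $t\in\{A^{-1},\dots,A^{-N-1}\}$ such that $(t,At]$ contains none of the numbers $|L_lx-c_l|$. Let $S=\{l:|L_lx-c_l|\le t\}$.

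The residual of an inconsistent linear system is bounded away from zero, so $\mathcal Z_S\ne\emptyset$ if $A$ is large. By (10), there is $x_0\in\mathcal Z_S$ with $|x-x_0|\le C_0t\le1$, where $C_0$ does not depend on $A$.

For $l\notin S$, we have $|L_lx_0-c_l|>(A-C_0\|L_l\|)t>0$. Thus $S=S(x_0)\in\mathcal S$. Moreover, $|L_lx-c_l|\approx\langle L_lx\rangle$ for $l\notin S$, and $\langle L_lx\rangle\approx1$ for $l\in S$. This proves (16).

If $D(y,1)$ meets the unit neighbourhood of $\mathcal Z_S$, it lies in a ball of radius $3$ centred on $\mathcal Z_S$. Hence (16), (b) and Lemma 9 give
$$
\int_{D(y,1)}w\prod_jf_j\circ B_j\lesssim\prod_l\langle L_ly\rangle^{-a_l}\prod_jF_j(B_jy),\qquad F_j(\xi)=\|f_j\|_{L^{p_j}(D(\xi,C))}.
$$
Integrate in $y$. Since $\|F_j\|_{(p_j)}\lesssim\|f_j\|_{p_j}$, condition (a) and Theorem 2 finish the proof. ∎

## 7. The Brown–Ott problem

Call $W$ *closed* if it is an intersection of kernels $\ker L_l$. Replacing $W$ by the smallest closed subspace containing it does not change $\alpha(W)$.

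**Lemma 10.** *Let $G$ be a group of invertible linear maps preserving every $\ker B_j$ and every $\ker L_l$. To compute $\gamma$ and $\kappa$, it suffices to use pairs and jumps in which $W$ is closed and $V,V'$ are $G$-invariant.*

*Proof.* The function $g$ is $G$-invariant. So $U(W)$ is invariant whenever $W$ is closed. This proves the assertion for $\gamma$.

In Section 4, each $W_i$ is closed and $V=U(W_i)$. The subspace $V'$ is uniquely determined by $g$, $V$ and $W_{i'}$, so it is invariant too. The upper bound therefore holds with $\kappa$ computed from these jumps alone. By the lower bound, this value cannot be smaller than $\kappa$. ∎

**Proof of Corollary 4.** Inequality (3) is (1) with $B_jx=L_jx=v_j\cdot x$ and $a_j=\lambda_j$. The closed subspaces are
$$
Z_S=\{x:v_j\cdot x=0\text{ for all }j\in S\},
$$
where $S$ is a flat.

Apply Lemma 10 with $G=GL_n(\mathbb R)$ acting on the second factor of $\mathbb R^d\otimes\mathbb R^n$. An invariant subspace has the form $V=X\otimes\mathbb R^n$, so each $B_jV$ is either $0$ or $\mathbb R^n$.

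Suppose that $(V,Z_T)$ is critical with $V$ invariant, and let $S=\{j:B_jV=0\}$. Then $S$ is a flat, $V\subset Z_S\subset Z_T$, and $B_jV=B_jZ_S$ for all $j$. Criticality forces $V=Z_S$. The same argument applies to $V'$, after replacing $W+V'$ by its closure. So only the subspaces $Z_S$ need to be tested.

Condition 1 of Theorem 1 is (i). Under (i),
$$
e(Z_S,Z_T)=n\big(\theta(S)+\mu(T)-\operatorname{rk}S\big).
$$
Moreover, $\alpha(Z_T+Z_{S'})=\alpha(Z_{T\cap S'})$ and $\tau(Z_S,Z_{S'})=\theta(S\setminus S')$. So conditions 2 and 3 become (ii) and (iii). ∎

**New conditions are needed without general position.** The necessary conditions in [5] are (i), the cases $T=S$ and $S=[m]$ of (ii), and $\sum\theta_j\ge1$.

Take $n=1$ and six vectors in $\mathbb R^3$ whose only dependent triple is $\{v_1,v_2,v_3\}$. Let
$$
(\theta_j,\lambda_j)=\big(\tfrac7{10},-\tfrac1{20}\big)\quad(j\le3),\qquad(\theta_j,\lambda_j)=\big(\tfrac1{10},\tfrac14\big)\quad(j\ge4).
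$$
Then (i) holds, and all the nontrivial inequalities of [5] hold strictly. But (ii) fails for $S=\{1,2,3\}$ and $T=\emptyset$, since $\theta(S)=21/10>2$. So (3) is false at an interior point of the polytope defined by those conditions.

**An endpoint of Young's inequality.** Take $n=1$, three pairwise independent vectors in $\mathbb R^2$, and
$$
\theta=\big(1,\tfrac14,\tfrac12\big),\qquad\lambda=\big(-\tfrac18,\tfrac18,\tfrac14\big).
$$
Conditions (i) and (ii) hold, but (iii) fails for $S=[3]$, $T=\{3\}$, $S'=\{1\}$. In the notation of [8], this shows that the endpoint exclusion in condition $\mathcal A_4$, stated for $s=s_1$ or $s=s_2$, must also address the case $s_1+s_2=0$.
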